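# Random-Order Bounds for Chasing Convex Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In convex function chasing, a player in $\mathbb R^d$ answers convex requests one at a time, and pays both for its movement and for the value of each request at its new position. The optimal competitive ratio is now known to be $\Theta(d)$, even in Euclidean space. We show that this linear lower bound needs an adversary who controls the order of the requests. If an arbitrary collection of requests arrives in uniformly random order, a deterministic algorithm is $O(\sqrt{d\log d})$-competitive, no matter how many requests there are. This is optimal up to a factor of $O(\sqrt{\log d})$. More generally, the random-order competitive ratio in $\ell_p^d$ is $d^{\max(1/2,\,1-1/p)}$ up to a logarithmic factor, for every $1\le p\le\infty$.

## 1 Introduction

We study the *convex function chasing* (CFC) problem, which goes back to [FL93]. A player starts at $x_0=0\in\mathbb R^d$ and is shown convex functions $f_t:\mathbb R^d\to[0,\infty]$ one after another. It answers $f_t$ with a point $x_t$ before it learns $f_{t+1}$. On the sequence $\sigma=f_1,\dots,f_T$, the answers $X=(x_1,\dots,x_T)$ cost

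$$\mathsf{cost}(X,\sigma):=\sum_{t=1}^T\Big(\|x_t-x_{t-1}\|+f_t(x_t)\Big).$$

The two terms are the *movement cost* and the *hit cost*. We write $ALG(\sigma)$ for the player's cost. The benchmark is $OPT(\sigma):=\inf_Y\mathsf{cost}(Y,\sigma)$, the cost of the best path chosen with knowledge of the whole sequence. When each $f_t$ is zero on a convex set and infinite outside it, the problem is called *convex body chasing*.

The worst case is now understood. [FL93] proved that the Euclidean competitive ratio is at least $\sqrt d$, and [BLLS19] gave the first finite upper bound in all dimensions. The Steiner point algorithms of [AGGT21, Sel20] then achieved $O(\min(d,\sqrt{d\log T}))$. This left room for a ratio near $\sqrt d$ on sequences of any length, until [Chr26] proved a lower bound of $\Omega(d)$ in every norm.

The sequences behind that lower bound are long and carefully scheduled: they come from the recursive construction of [BCR23], in which each request depends on earlier random choices. One may therefore ask whether the hardness lies in the requests or in their order. We show that it lies in the order.

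**Random Order.** In the *random-order model*, an adversary fixes a finite multiset of requests, and $\sigma$ is a uniformly random ordering of it. The player knows neither the multiset nor its size. An algorithm is *$\rho$-competitive in random order* if $\mathbb E[ALG(\sigma)]\le\rho\cdot\mathbb E[OPT(\sigma)]$ for every multiset. The optimum sees the realized order in advance and may exploit it. To our knowledge, the best previous bound independent of $T$ was the worst-case bound $O(d)$.

**Theorem 1.1 (Upper Bound: Random Order).** *There is a deterministic algorithm for CFC in $d$-dimensional Euclidean space that is $O(\sqrt{d\log d})$-competitive in random order.*

The classical lower-bound instances survive shuffling (see §A), so the exponent $1/2$ is correct. Our method gives the correct exponent for each $\ell_p$ norm.

**Theorem 1.2 (Upper and Lower Bounds: $\ell_p$ Norms).** *Let $1\le p\le\infty$ and $\gamma:=\max(1/2,\,1-1/p)$. The optimal random-order competitive ratio for CFC in $\ell_p^d$ is $\Omega(d^\gamma)$ and $O(d^\gamma\log d)$. The lower bound holds even for randomized algorithms chasing hyperplanes.*

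We do not know whether the factor $\sqrt{\log d}$ in Theorem 1.1 is necessary. We have not tried to optimize constants or running time. The proof combines two results, each of which holds for adversarial sequences.

**Competing with a Fixed Point.** First, in §2, we give an algorithm whose total cost, movement included, is

$$O\Big(\sum_t f_t(x)+\sqrt{d\log d}\,\|x\|\Big)$$

for every fixed point $x$. The dimension multiplies only the distance to $x$, and not its hit cost. This is essential, because in random order the hit cost of every fixed point can be much larger than $OPT$.

**Predicting a Moving Optimum.** Second, we must show that a good fixed point exists. We derive this from a game in which the player moves for free, but must commit to its position *before* it sees the request.

**Theorem 1.3 (Upper Bound: Prediction).** *For nonnegative, $1$-Lipschitz convex functions $\ell_1,\dots,\ell_T$ on Euclidean $\mathbb R^d$, one can choose points $p_t$, each depending only on $\ell_1,\dots,\ell_{t-1}$, such that for every path $0=y_0,y_1,\dots,y_T$,*

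$$\sum_t\ell_t(p_t)\le4\sum_t\ell_t(y_t)+O(\sqrt{d\log d})\cdot\sum_t\|y_t-y_{t-1}\|.$$

The idea is to perturb the work function by a random linear term. The Steiner point averages all the resulting minimizers, so rare perturbations can pull it far away. We instead find a point that, for each direction separately, is controlled by the perturbations typical for that direction. By Helly's theorem we need to handle only $d+1$ directions at once. A union bound over these directions then takes the place of a union bound over $T$ requests.

### 1.1 Related Work

Ratios near $\sqrt d$ were known for *nested* bodies, where the optimum is a fixed point [BBE+18]. Centroid methods were introduced for this case by [ABC+19]. Then [BKL+20] obtained $O(\sqrt{d\log d})$ by combining a weighted centroid with a Steiner point chaser for the thin directions, and [CLW26] recently removed the logarithm. Our algorithm borrows this division of labor from [BKL+20]. It uses exponential weights to cope with requests that have no common zero, and it runs the inner chaser in a small ball. The inner chaser is a variant of the functional Steiner point of [Sel20], from which we also take the conjugate work function used in §3.

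Random arrival order is a standard way to go beyond the worst case; see the survey [GS21]. It gives improved ratios for facility location [Mey01] and set cover [GKL21], and [GMR25] relate random-order covering to online learning. Our passage from predictions to a fixed point is an online-to-batch argument in the style of [CCG04].

Prediction by perturbed minimizers is due to Hannan and to [KV05]. Regret against a moving comparator was studied by [Zin03], with bounds that grow with $T$. More recently, [Sak26a, GGL+26] obtained $O(\sqrt d)$ regret, independent of $T$, for online inverse linear optimization, and [Sak26b] gave related small-loss bounds for online convex optimization. As far as we know, these three results use a fixed comparator and do not charge for movement. We need a movement bound in §2 and a moving comparator in §3.

### 1.2 Definitions and Notation

Inside asymptotic notation, $\log d$ means $\log(2d)$. We write $\|\cdot\|_*$ for the dual norm and $B(c,r)$ for the closed $\|\cdot\|$-ball of radius $r$ around $c$. A function $V$ is *$a$-strongly convex* if for all $x,y$ and $\theta\in[0,1]$,

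$$V(\theta x+(1-\theta)y)\le\theta V(x)+(1-\theta)V(y)-\tfrac a2\theta(1-\theta)\|x-y\|^2.$$

Throughout §2 and §3, we assume that $\frac12\|\cdot\|^2$ is $\alpha$-strongly convex for some $\alpha\in(0,1]$. The Euclidean norm has $\alpha=1$. Set

$$N:=d\ln(4d+4),\qquad M:=\sqrt{128N/\alpha},$$

so that $N>2$ and $M>16$. We will prove a competitive ratio of $O(M)$.

**Losses.** Requests are lower semicontinuous and not identically infinite. A *loss* is a nonnegative, $1$-Lipschitz convex function. A loss $\ell$ has a *tangent* at each point $p$: a pair $(g,b)$ with $\|g\|_*\le1$ such that $\ell(y)\ge b+\langle g,y\rangle$ for all $y$, with equality at $p$. To the request $f_t$ we associate the loss

$$\ell_t(q):=\min_x\big(f_t(x)+\|x-q\|\big)\le f_t(q).\tag{1}$$

Suppose we choose points $q_1,q_2,\dots$ online, with $q_0=0$, and play the point $x_t$ that attains the minimum in $\ell_t(q_t)$. The triangle inequality gives

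$$\mathsf{cost}(X,\sigma)\le\sum_t\Big(\|q_t-q_{t-1}\|+2\ell_t(q_t)\Big).\tag{2}$$

Hence we may work with losses from now on.

**Static Cost.** For an interval $I$ of times, define

$$S(I):=\min_x\Big(\sum_{t\in I}\ell_t(x)+M\|x\|\Big).$$

This quantity can only decrease when $I$ shrinks. Also, $\ell_t(0)\le S(I)$ for each $t\in I$, since losses are $1$-Lipschitz.

**Tools from Convexity.** We use four known facts.

- **(F1)** *Helly's theorem.* If every $d+1$ or fewer members of a family of compact convex sets in $\mathbb R^d$ have a common point, then the whole family has one.
- **(F2)** *Grünbaum's inequality* (see [LV07]). Under a log-concave probability density, a closed halfspace containing the centroid has probability at least $1/e$.
- **(F3)** *Concentration* (see [BL00]; a proof is in §C). Let $X$ have density proportional to $e^{-V}$, where $V$ is $s^{-2}$-strongly convex. If $\|g\|_*\le1$, then $\mathbb E\,e^{\langle g,X-\mathbb EX\rangle/s}\le e^{1/2}$.
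- **(F4)** *Duality of strong convexity and smoothness* (see [KST12]). The function $Q:=\frac12\|\cdot\|_*^2$ is differentiable, and $Q(z+g)\le Q(z)+\langle g,\nabla Q(z)\rangle+\|g\|_*^2/(2\alpha)$ for all $z,g$.

## 2 The Algorithm

We build the algorithm in three steps. §2.1 gives a chaser for a small ball, §2.2 decides where to put the ball when given a budget, and §2.3 guesses the budget. The first two procedures choose $q_t$ before seeing $\ell_t$. We define their *cost* on $k$ losses to be $\sum_{t=1}^k\big(\ell_t(q_t)+\|q_{t+1}-q_t\|\big)$.

### 2.1 The Local Chaser: An Additive $O(dr)$ Bound

Let $\zeta$ be a random vector with density $\nu(z)\propto e^{-\|z\|_*}$. It is symmetric, and $\mathbb E\|\zeta\|_*=d$ by polar integration.

> **The Local Chaser for $B(c,r)$.** After seeing $\ell_1,\dots,\ell_t$, define
> $$u_t(z):=\min_{\|y\|\le r}\Big(\sum_{i\le t}\ell_i(c+y)-\langle z,y\rangle\Big),$$
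> and move to $q_{t+1}:=c-\mathbb E\,\nabla u_t(\zeta)$.

The function $u_t$ is concave and $r$-Lipschitz for $\|\cdot\|_*$. Its gradient therefore exists almost everywhere and has norm at most $r$, so $q_{t+1}\in B(c,r)$. Since $u_0(z)=-r\|z\|_*$ is even, $q_1=c$.

**Lemma 2.1.** *On any losses $\ell_1,\dots,\ell_k$, the local chaser costs at most*

$$4\Big(\min_{y\in B(c,r)}\sum_{t\le k}\ell_t(y)+dr\Big).$$

*Proof.* Translate so that $c=0$, and let $\Delta_t:=u_t-u_{t-1}\ge0$. We have $\|\nabla\nu\|\le\nu$ almost everywhere. Since $\Delta_t$ is Lipschitz and $\nu$ decays exponentially, integration by parts gives

$$\|q_{t+1}-q_t\|=\Big\|\int\Delta_t\,\nabla\nu\Big\|\le\mathbb E\,\Delta_t(\zeta).$$

For the hit cost, let $(g,b)$ be a tangent of $\ell_t$ at $q_t$. The definition of $u_t$ gives $u_t(w+g)\ge u_{t-1}(w)+b$. Concavity gives $u_{t-1}(w+g)\le u_{t-1}(w)+\langle g,\nabla u_{t-1}(w)\rangle$ for almost every $w$. Subtracting these and averaging over $w=\zeta$,

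$$\ell_t(q_t)=b+\langle g,q_t\rangle\le\mathbb E\,\Delta_t(\zeta+g)\le e\cdot\mathbb E\,\Delta_t(\zeta),$$

where the last step uses $\nu(z-g)\le e\,\nu(z)$. The total cost is thus at most $(1+e)\,\mathbb E[u_k(\zeta)-u_0(\zeta)]$. Finally, $\mathbb E\,u_0(\zeta)=-dr$, and $\mathbb E\,u_k(\zeta)\le\sum_t\ell_t(y)$ for every $y\in B(0,r)$ because $\mathbb E\zeta=0$. ∎

### 2.2 Block Centroid: Cost $O(\Lambda)$ for Budget $\Lambda$

Given a budget $\Lambda>0$, set

$$s:=\Lambda/N,\qquad r:=\sqrt\alpha\,s/d.$$

Note that $r\le dr\le s$. The algorithm divides time into consecutive *blocks* $I_1,I_2,\dots$. It summarizes block $j$ by the nonnegative convex function

$$F_j(x):=\min_{y\in B(x,r)}\sum_{t\in I_j}\ell_t(y).$$

> **The Block Centroid Algorithm, $\mathsf{BC}(\Lambda)$.** At the start of block $j$, let $\pi_j:=e^{-V_j}/Z_j$ be the probability density given by
> $$V_j(x):=\frac{\|x\|^2}{2\alpha s^2}+\frac1s\sum_{i<j}F_i(x),\qquad Z_j:=\int e^{-V_j}.$$
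> Move to the centroid $c_j$ of $\pi_j$, and start a new local chaser for $B(c_j,r)$. Add arriving losses to the block, and close it as soon as $F_j(c_j)\ge s$.

By symmetry, the algorithm starts at $c_1=0$. The intuition is that each closed block removes a constant fraction of the weight $Z_j$. On the other hand, the minimum in the definition of $F_j$ protects a whole ball of radius $r$ around any good fixed point, however many losses arrive.

#### 2.2.1 The Analysis

**Theorem 2.2.** *If $\mathsf{BC}(\Lambda)$ is run on the losses of an interval $I$ with $S(I)\le\Lambda$, its cost is at most $350\Lambda$.*

The potential is $\ln Z_j$. For a closed block $j$, let

$$\delta_j:=\ln(Z_j/Z_{j+1})=-\ln\mathbb E_{\pi_j}e^{-F_j/s}.$$

The first lemma charges each block to its drop in potential, and the second bounds the total drop.

**Lemma 2.3 (Block Lemma).** *Every closed block $j$ satisfies:*

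1. $\delta_j\ge1/4$;
2. $F_j(c_j)\le s(\delta_j+7/2)$;
3. $\|c_{j+1}-c_j\|\le s(\delta_j+1/2)$.

*Proof.* By convexity, $F_j\ge F_j(c_j)\ge s$ on some closed halfspace containing $c_j$. By (F2),

$$e^{-\delta_j}\le1-e^{-1}(1-e^{-1})<e^{-1/4}.$$

This proves the first claim.

Next, $V_j$ is $s^{-2}$-strongly convex, so (F3) applies to $\pi_j$. Let $\ell$ be the last loss in the block, and let $(g,b)$ be its tangent at $c_j$. Then

$$F_j(x)\ge\ell(x)-r\ge\ell(c_j)-r+\langle g,x-c_j\rangle.$$

Applying (F3) to $-g$ gives $e^{-\delta_j}\le e^{-(\ell(c_j)-r)/s+1/2}$, that is, $\ell(c_j)\le r+s(\delta_j+1/2)$. Before $\ell$ arrived, some point of $B(c_j,r)$ had total loss less than $s$ in this block. Evaluating at that point, $F_j(c_j)\le s+\ell(c_j)+r$. The second claim follows since $r\le s$.

Finally, $F_j\ge0$ implies $\pi_{j+1}\le e^{\delta_j}\pi_j$ pointwise. For any $\|g\|_*\le1$, Jensen's inequality and (F3) give

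$$e^{\langle g,c_{j+1}-c_j\rangle/s}\le\mathbb E_{\pi_{j+1}}e^{\langle g,X-c_j\rangle/s}\le e^{\delta_j+1/2}.$$

Maximizing over $g$ proves the third claim. ∎

**Lemma 2.4.** *If $S(I)\le\Lambda$, then $\sum_j\delta_j\le4N$, where the sum is over the closed blocks.*

*Proof.* Let $x^*$ attain $S(I)$. Then $\sum_{t\in I}\ell_t(x^*)\le sN$ and $\|x^*\|\le sN/M$. For $x\in B(x^*,r)$ we may take $y=x^*$ in the definition of every $F_i(x)$. Hence, for every $j$,

$$V_j(x)\le\frac{\|x^*\|^2+r^2}{\alpha s^2}+N\le\frac N{128}+\frac1{d^2}+N\le2N.$$

Writing $\omega$ for the volume of $B(0,1)$, we get $Z_j\ge\omega r^de^{-2N}$. Polar integration gives

$$Z_1=\omega\,\Gamma(d/2+1)\,(2\alpha s^2)^{d/2}\le\omega\,(2\alpha s^2d)^{d/2}.$$

Therefore $\ln(Z_1/Z_j)\le2N+\frac d2\ln(2d^3)\le4N$. ∎

*Proof of Theorem 2.2.* Consider a closed block $j$. By Lemmas 2.1 and 2.3, the local chaser costs at most $4(F_j(c_j)+s)\le s(4\delta_j+18)$. Moving from its last position to $c_{j+1}$ costs at most $r+s(\delta_j+1/2)$. The total is at most

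$$s(5\delta_j+20)\le85\,s\,\delta_j,$$

using $\delta_j\ge1/4$. By Lemma 2.4, all closed blocks together cost at most $340\,sN=340\Lambda$. A final block that is still open has $F_j(c_j)<s$, so it costs at most $8s\le4\Lambda$ by Lemma 2.1. ∎

### 2.3 Guessing the Budget

> **The Main Algorithm.** Stay at the origin as long as $\ell_t(0)=0$. At the first time when $\ell_t(0)>0$, set $\Lambda:=\ell_t(0)$ and start an *epoch*, which is a new run of $\mathsf{BC}(\Lambda)$ from the origin.
>
> From this time on, simulate the current run on each arriving loss $\ell_t$. If its accumulated cost would exceed $350\Lambda$, *abandon* the epoch, double $\Lambda$, and try again with a new epoch whose first loss is $\ell_t$. Otherwise, let $q_t$ be the point at which the run pays for $\ell_t$, and play the corresponding point $x_t$ from (1).

The retries at time $t$ stop, by Theorem 2.2, once $\Lambda\ge\ell_t(0)$. Since each epoch forgets the past, the algorithm also competes with a comparator that changes its position once. We will need this extra freedom in §3.2.

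**Theorem 2.5.** *For every request sequence and every $0\le m\le T$,*

$$ALG(\sigma)\le5600\cdot\max\big(S([1,m]),\,S([m+1,T])\big).$$

*Proof.* Let $\Lambda^*$ denote the maximum. Nothing is paid before the first epoch, and the first budget $\ell_t(0)$ is at most $\Lambda^*$.

Consider the first epoch with budget at least $\Lambda^*$, if there is one. Its budget is at most $2\Lambda^*$. By Theorem 2.2, it can be abandoned at time $t$ only if the interval of losses given to it lies in neither $[1,m]$ nor $[m+1,T]$. In that case $t>m$, so the next epoch lies inside $[m+1,T]$ and is never abandoned. Thus every budget is at most $4\Lambda^*$, and the budgets sum to at most $8\Lambda^*$.

The accepted steps of an epoch cost at most $350$ times its budget. Returning to the origin afterwards at most doubles its movement. By (2), $ALG(\sigma)\le2\cdot350\cdot8\Lambda^*$. ∎

## 3 Comparing Fixed Points to the Moving Optimum

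It remains to bound the static cost by $O(M)\cdot OPT$ in expectation. We first prove Theorem 1.3, and use the random order only in §3.2.

### 3.1 The Helly Predictor

For $\|z\|_*\le M$, define the *conjugate work function*

$$h_t(z):=\inf_{y_1,\dots,y_t}\Big(\sum_{i\le t}\big(\ell_i(y_i)+M\|y_i-y_{i-1}\|\big)-\langle z,y_t\rangle\Big),$$

where $y_0=0$, so $h_0\equiv0$. It is concave, being an infimum of affine functions.

Suppose that $\ell_t(y)\ge b+\langle g,y\rangle$ for all $y$, and that $w$ and $w+g$ both have dual norm at most $M$. Since $M\|y_t-y_{t-1}\|\ge\langle w,y_t-y_{t-1}\rangle$, we have

$$\ell_t(y_t)+M\|y_t-y_{t-1}\|-\langle w+g,y_t\rangle\ge b-\langle w,y_{t-1}\rangle.$$

Consequently,

$$h_t(w+g)\ge h_{t-1}(w)+b.\tag{3}$$

Taking $g=0$ and $b=0$ shows that $h_t\ge h_{t-1}\ge0$. Let $H_t:=\sup_{\|z\|_*\le M}h_t(z)$. For any path $y$ we have $-\langle z,y_T\rangle\le M\sum_i\|y_i-y_{i-1}\|$, so for all $t\le T$,

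$$H_t\le H_T\le\sum_{i\le T}\ell_i(y_i)+2M\sum_{i\le T}\|y_i-y_{i-1}\|.\tag{4}$$

Let $D:=\{w:\|w\|_*\le M/2\}$. The vector $v_t(w):=-\nabla h_{t-1}(w)$ is defined for almost every $w\in D$. For such $w$ and any $z\in D$, concavity gives $0\le h_{t-1}(w+z)\le H_{t-1}-\langle z,v_t(w)\rangle$. Maximizing over $z$,

$$\|v_t(w)\|\le2H_{t-1}/M.\tag{5}$$

Finally, let $\mu$ be the probability density proportional to $e^{-U}$, where

$$U(w):=\frac{\|w\|_*^2}{2\tau^2},\qquad\tau:=\frac M{4\sqrt d}.$$

In the Euclidean case, this is a Gaussian with variance $\Theta(\log d)$ in each coordinate.

> **The Helly Predictor.** For each pair $(g,b)$ with $\|g\|_*\le1$ and $b\in\mathbb R$, let
> $$G_t(g,b):=\int_D\big(b+\langle g,v_t(w)\rangle\big)_+\;\mu(w+g)\,dw.$$
> Predict any point $p_t$ with $\|p_t\|\le2H_{t-1}/M$ that satisfies
> $$b+\langle g,p_t\rangle\le4\,G_t(g,b)\quad\text{for all such pairs }(g,b).\tag{6}$$
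> Break ties by a fixed rule depending only on $\ell_1,\dots,\ell_{t-1}$.

Here $a_+:=\max(a,0)$. As we show below, $G_t(g,b)$ is a lower bound on how much the average of $h$ rises if the next loss has tangent $(g,b)$. Condition (6) asks that this rise pay for the prediction, whichever tangent occurs.

#### 3.1.1 The Analysis

**Theorem 3.1.** *The Helly predictor is well defined. For every path $0=y_0,y_1,\dots,y_T$,*

$$\sum_t\ell_t(p_t)\le4\sum_t\ell_t(y_t)+8M\sum_t\|y_t-y_{t-1}\|.$$

*Moreover, if the losses come from a request sequence $\sigma$ through (1), then $\sum_t\ell_t(p_t)\le8M\cdot OPT(\sigma)$, and $\|p_t\|\le4\,OPT(\sigma)$ for all $t$.*

The case $\alpha=1$ is Theorem 1.3. The geometric input is that any $d+1$ unit translates of $\mu$ share a constant fraction of their mass.

**Lemma 3.2 (Overlap Lemma).** *For any $g_0,\dots,g_d$ of dual norm at most $1$, there is a set $E\subseteq D$ with $\int_E\mu\ge1/2$ such that $\mu(w)\le2\mu(w+g_i)$ for all $w\in E$ and all $i$.*

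*Proof.* Let $\beta:=1/(\alpha\tau^2)=1/(8\ln(4d+4))<1/16$. By (F4), for $\|g\|_*\le1$ and $\lambda\in\mathbb R$,

$$U(w+\lambda g)\le U(w)+\lambda\langle g,\nabla U(w)\rangle+\beta\lambda^2/2.\tag{7}$$

Replacing $\lambda$ by $-\lambda$ and exponentiating, we get

$$\mu(w)\,e^{\lambda\langle g,\nabla U(w)\rangle}\le e^{\beta\lambda^2/2}\,\mu(w-\lambda g).$$

Integrating over $w$ shows that $\mathbb E_\mu e^{\lambda\langle g,\nabla U\rangle}\le e^{\beta\lambda^2/2}$. Markov's inequality with $\lambda=1/(2\beta)$ now gives

$$\Pr_\mu\big[\langle g,\nabla U\rangle>1/2\big]\le e^{-1/(8\beta)}=\frac1{4(d+1)}.$$

By polar integration, $\mathbb E_\mu\|w\|_*^2=d\tau^2=M^2/16$, so $\Pr_\mu[w\notin D]\le1/4$. Hence the set

$$E:=\{w\in D:\ \langle g_i,\nabla U(w)\rangle\le1/2\text{ for all }i\}$$

has probability at least $1/2$. On this set, (7) gives $U(w+g_i)-U(w)\le1/2+1/32<\ln2$. ∎

*Proof of Theorem 3.1.* We first show that $p_t$ exists. Each pair $(g,b)$ defines a compact convex set

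$$C_{g,b}:=\big\{p:\ \|p\|\le2H_{t-1}/M,\ \ b+\langle g,p\rangle\le4G_t(g,b)\big\}.$$

Take any $d+1$ pairs $(g_i,b_i)$, not necessarily distinct. Let $E$ be given by Lemma 3.2, and set $p:=\mathbb E_\mu[v_t(w)\mid w\in E]$. By (5), $p$ satisfies the norm constraint. For each $i$,

$$
\begin{aligned}
b_i+\langle g_i,p\rangle&\le2\int_E\big(b_i+\langle g_i,v_t(w)\rangle\big)_+\,\mu(w)\,dw\\
&\le4\int_E\big(b_i+\langle g_i,v_t(w)\rangle\big)_+\,\mu(w+g_i)\,dw\ \le\ 4G_t(g_i,b_i).
\end{aligned}
$$

So these $d+1$ sets contain $p$. By (F1), all the sets $C_{g,b}$ have a common point.

To bound the loss, use the potential

$$\Phi_t:=\int_{\|z\|_*\le M}h_t(z)\,\mu(z)\,dz,$$

for which $\Phi_0=0$ and $\Phi_T\le H_T$. Let $(g,b)$ be a tangent of $\ell_t$ at $p_t$. For $w\in D$ we have $\|w+g\|_*\le M/2+1\le M$. For almost every such $w$, concavity gives $h_{t-1}(w+g)\le h_{t-1}(w)-\langle g,v_t(w)\rangle$. Combining this with (3) and with $h_t\ge h_{t-1}$,

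$$(h_t-h_{t-1})(w+g)\ge\big(b+\langle g,v_t(w)\rangle\big)_+.$$

Multiply by $\mu(w+g)$ and integrate over $w\in D$. Since $h_t-h_{t-1}$ is nonnegative on the rest of the ball, we get $\Phi_t-\Phi_{t-1}\ge G_t(g,b)$. By (6),

$$\ell_t(p_t)=b+\langle g,p_t\rangle\le4(\Phi_t-\Phi_{t-1}).$$

Summing over $t$ gives $\sum_t\ell_t(p_t)\le4H_T$, and (4) proves the first bound. Since $\ell_t\le f_t$, inequality (4) also gives $H_t\le2M\cdot OPT(\sigma)$ for all $t$. The last two bounds follow. ∎

### 3.2 Using the Random Order

Fix a multiset of $T\ge1$ requests, let $\sigma$ be a uniformly random ordering of it, and set $m:=\lceil T/2\rceil$.

**Lemma 3.3.** *For every fixed interval $I\subseteq[1,T]$ of at most $m$ times, $\mathbb E\,S(I)\le12M\cdot\mathbb E\,OPT(\sigma)$.*

*Proof.* The distribution of $S(I)$ depends only on $|I|$, and $S$ is monotone. So it suffices to treat $I=[T-m+1,T]$. Every $j\in I$ satisfies $j\ge m$.

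Run the Helly predictor on $\sigma$, and let $\bar p:=\frac1m\sum_{t\le m}p_t$. For $t\le m\le j$, the tuples $(f_1,\dots,f_{t-1},f_j)$ and $(f_1,\dots,f_{t-1},f_t)$ have the same distribution. Since $p_t$ is a function of the first $t-1$ requests, $\mathbb E\,\ell_j(p_t)=\mathbb E\,\ell_t(p_t)$. By convexity and Theorem 3.1,

$$\mathbb E\sum_{j\in I}\ell_j(\bar p)\le\frac1m\sum_{j\in I}\sum_{t\le m}\mathbb E\,\ell_j(p_t)=\sum_{t\le m}\mathbb E\,\ell_t(p_t)\le8M\cdot\mathbb E\,OPT(\sigma).$$

Theorem 3.1 also gives $M\|\bar p\|\le4M\cdot OPT(\sigma)$. Taking $x=\bar p$ in the definition of $S(I)$ completes the proof. ∎

*Proof of Theorem 1.1.* Both $[1,m]$ and $[m+1,T]$ contain at most $m$ times. Theorem 2.5 and Lemma 3.3 give

$$\mathbb E\,ALG(\sigma)\le5600\cdot\mathbb E\big[S([1,m])+S([m+1,T])\big]\le O\Big(\sqrt{d\log d/\alpha}\Big)\cdot\mathbb E\,OPT(\sigma).\tag{8}$$

For the Euclidean norm, take $\alpha=1$. ∎

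**Remark 1.** The predictor is used only in the analysis; the algorithm of §2 never computes it. By conditioning on the multiset of requests, (8) also holds for any exchangeable sequence. This includes i.i.d. requests from an unknown distribution.

## A Lower Bounds

We check that the hypercube instance of [FL93] and the Hadamard instance of [BKL+20] remain hard when shuffled. This proves the lower bound in Theorem 1.2.

**Proposition A.1.** *Every randomized algorithm for chasing hyperplanes in $\ell_p^d$ has random-order competitive ratio at least $d^{1-1/p}$. For $p\le2$, its ratio is also at least $\sqrt{d/2}$.*

*Proof.* Fix vectors $a_1,\dots,a_k$, each of dual norm $\kappa$. Draw independent uniform signs $\varepsilon_i$, and request the hyperplanes $\{x:\langle a_i,x\rangle=\varepsilon_i\}$ in random order. When hyperplane $i$ arrives, $\varepsilon_i$ is independent of the player's current position $x$, so $\mathbb E|\langle a_i,x\rangle-\varepsilon_i|\ge1$. The player therefore moves at least $1/\kappa$ in expectation. Hence some fixed choice of signs has $\mathbb E\,ALG\ge k/\kappa$.

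For the first bound, let the $a_i$ be the $d$ coordinate vectors. Then $\mathbb E\,ALG\ge d$. The point $(\varepsilon_1,\dots,\varepsilon_d)$ serves all requests, so $OPT\le d^{1/p}$ in every order.

For the second bound, let $k>d/2$ be the largest power of two that is at most $d$. Let the $a_i$ be the rows of a $k\times k$ Hadamard matrix, padded with zeros. Then $\kappa=k^{1-1/p}$, so $\mathbb E\,ALG\ge k^{1/p}$. The point $y=\frac1k\sum_i\varepsilon_ia_i$ serves all requests and has $\|y\|_2=1$. Thus $OPT\le\|y\|_p\le k^{1/p-1/2}$ in every order. ∎

## B Upper Bounds for $\ell_p$ Norms

If two norms satisfy $\|\cdot\|'\le\|\cdot\|\le K\|\cdot\|'$, the same inequalities hold between the two costs of every path. So a $\rho$-competitive algorithm for either norm is $K\rho$-competitive for the other.

*Proof of the upper bound in Theorem 1.2.* Let $p_0:=1+1/\ln(ed)\le2$.

**Case I:** $p\ge2$. We have $\|x\|_p\le\|x\|_2\le d^{1/2-1/p}\|x\|_p$. Theorem 1.1 gives the ratio $O(d^{1-1/p}\sqrt{\log d})$.

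**Case II:** $p_0\le p\le2$. The function $\frac12\|\cdot\|_p^2$ is $(p-1)$-strongly convex for $\|\cdot\|_p$ [SS07, Lemma 17]. So (8) gives the ratio $O\big(\sqrt{d\log d/(p-1)}\big)$, which is $O(\sqrt d\log d)$.

**Case III:** $p<p_0$. We have $\|x\|_{p_0}\le\|x\|_p\le d^{1-1/p_0}\|x\|_{p_0}\le e\|x\|_{p_0}$. So the algorithm for $p_0$ has ratio $O(\sqrt d\log d)$. ∎

## C A Concentration Lemma for General Norms

For completeness, we include the standard Prékopa–Leindler argument for (F3), following [BL00].

*Proof of (F3).* Let $\psi(x):=\langle g,x-\mathbb EX\rangle/s$. For all $x,y$,

$$\frac{\|x-y\|^2}{2s^2}\ge\frac{\|x-y\|}s-\frac12\ge\psi(x)-\psi(y)-\frac12.$$

For $\theta\in(0,1)$, strong convexity of $V$ therefore gives

$$e^{\theta(1-\theta)/2}\,e^{-V(\theta x+(1-\theta)y)}\ge\Big(e^{-V(x)+(1-\theta)\psi(x)}\Big)^\theta\Big(e^{-V(y)-\theta\psi(y)}\Big)^{1-\theta}.$$

Apply the Prékopa–Leindler inequality and divide by $\int e^{-V}$ to get

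$$e^{\theta(1-\theta)/2}\ge\big(\mathbb E\,e^{(1-\theta)\psi(X)}\big)^\theta\big(\mathbb E\,e^{-\theta\psi(X)}\big)^{1-\theta}.$$

The last factor is at least $1$ by Jensen's inequality, since $\mathbb E\,\psi(X)=0$. Hence $\mathbb E\,e^{(1-\theta)\psi(X)}\le e^{(1-\theta)/2}$. Letting $\theta\to0$ and applying Fatou's lemma finishes the proof. ∎
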